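\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\ii{\mathrm{i}}
\newcommand\sP{\#\mathrm{P}}
\newcommand\Pf{\operatorname{Pf}}
\newcommand\flr[1]{\left\lfloor #1\right\rfloor}

\title{Enumeration of lecture hall partitions is $\sP$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corteel and Kim found closed formulas for the number of bounded lecture hall tableaux, whose denominators are consecutive integers. We investigate how far such formulas extend. For general denominators $s_1<\dots<s_n$, written in binary, we show that counting is $\sP$-complete already for a single row. The same holds for the number of $s$-lecture hall partitions of a given integer and for the $s$-Eulerian numbers. The proof uses Poisson summation to turn the count into a sum over walks on the integers, in which we then encode subset sums. For consecutive denominators we give a Pfaffian formula for all shifted shapes, which solves a problem of Corteel and Kim.
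\end{abstract}

\maketitle

\section{Introduction}

Let $s=(s_1,\dots,s_n)$ be a sequence of positive integers. An \emph{$s$-lecture hall partition} is a sequence $\lambda\in\ZZ^n$ with
\[
0\le \frac{\lambda_1}{s_1}\le \frac{\lambda_2}{s_2}\le\dots\le\frac{\lambda_n}{s_n}.
\]
Bousquet-M\'elou and Eriksson \cite{BE1,BE2} enumerated these by their sum when $s=(1,2,\dots,n)$ and for certain recursively defined increasing sequences. For $k\in\NN=\{0,1,\dots\}$, let $e(s,k)$ be the number of $s$-lecture hall partitions with $\lambda_n/s_n\le k$, and put $e(s)=e(s,1)$. Then $e(s,k)$ is the Ehrhart polynomial of a lattice simplex, the \emph{lecture hall simplex}. It equals $(k+1)^n$ for $s=(1,2,\dots,n)$ \cite{CLS}, and formulas are known for several other families; see the survey \cite{Savage}.

An \emph{$s$-inversion sequence} is a sequence $(a_1,\dots,a_n)$ of integers with $0\le a_i<s_i$. An \emph{ascent} is an index $0\le i<n$ with $a_i/s_i<a_{i+1}/s_{i+1}$, where $a_0/s_0=0$. The \emph{$s$-Eulerian polynomial} $E_s(t)$ counts $s$-inversion sequences by ascents. Savage and Schuster \cite{SS} proved that
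\begin{equation}\label{eq:SS}
\sum_{k\ge0}e(s,k)t^k=\frac{E_s(t)}{(1-t)^{n+1}}.
\end{equation}

Corteel and Kim \cite{CK1,CK} extended the theory from sequences to tableaux. In their setting a cell $(i,j)$ has denominator $n+j-i$, and the number of bounded tableaux of any skew shape is a determinant of binomial coefficients \cite[Theorem~1.1]{CK}. They proposed two further directions \cite[Problems~6.1 and 6.3]{CK}. One is the theory of lecture hall $P$-partitions of Br\"and\'en and Leander \cite{BL}, in which the poset and the denominators are arbitrary. The other is shifted shapes.

For arbitrary posets no efficient formula can be expected, because counting linear extensions is $\sP$-complete \cite{BW}. Our main theorem shows that arbitrary denominators alone have the same effect, even when the poset is a chain. Completeness is understood with respect to polynomial-time Turing reductions.

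\begin{thm}\label{thm:main}
Given positive integers $s_1<s_2<\dots<s_n$ in binary, it is $\sP$-complete to compute each of the following:
\begin{enumerate}
\item the number $e(s)$ of lattice points in the lecture hall simplex;
\item the number of bounded lecture hall tableaux with one row and denominators $s$, that is, of integer sequences with $1>L_1/s_1\ge\dots\ge L_n/s_n\ge0$;
\item the number of $s$-lecture hall partitions with sum $N$, where $N$ is also given in binary;
\item the coefficient of $t$ in $E_s(t)$.
\end{enumerate}
\end{thm}

Hence, unless $\mathrm{FP}=\sP$, these numbers have no general formula that can be evaluated in polynomial time, whether a product, a determinant or a Euclidean reciprocity algorithm. The form of the input matters. If $s$ is given in unary then $e(s)$ is easily found by dynamic programming, and if $n$ is fixed then Barvinok's algorithm \cite{Barvinok} applies. Related results on Dedekind sums in fixed dimension are in \cite{BR}.

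Counting lattice points is of course hard in general. For example, Lagarias \cite{Lagarias} showed that even feasibility is NP-complete for integer programs with two variables per inequality. No such obstruction is present here. The lecture hall simplex has volume $s_1\cdots s_n/n!$, its lattice points form a distributive lattice, and its inequalities are arranged along a path. It has the integer decomposition property \cite{BS}, its Ehrhart ring is Koszul \cite{CCFL}, and $E_s(t)$ has only real roots \cite{SV}. Moreover, approximate counting is easy.

\begin{prop}\label{prop:approx}
There is a deterministic algorithm that computes $e(s)$ within a factor $1+\varepsilon$ in time polynomial in $1/\varepsilon$ and the binary length of $s$.
\end{prop}

So the hardness has to be found in the low-order digits of $e(s)$, and we reach them by Fourier analysis. Poisson summation is a standard tool in Ehrhart theory; see Diaz and Robins \cite{DR}. The work lies in isolating a prescribed family of terms of the resulting series.

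We now turn to shifted shapes. A \emph{strict partition} is a sequence $\lambda_1>\dots>\lambda_\ell>0$ of integers. Its \emph{shifted diagram} consists of the cells $(i,j)$ with $1\le i\le\ell$ and $i\le j<i+\lambda_i$. For $n\ge1$, a \emph{shifted $n$-lecture hall tableau} of shape $\lambda$ is a filling $L$ of this diagram by nonnegative integers such that the ratios $L(i,j)/(n+j-i)$ decrease weakly along rows and strictly down columns. The \emph{mark} of a cell is the integer part of its ratio. The \emph{weight} of $L$ is the product of the variables $x_k$, one for each cell with mark $k$. Let $H^{n,m}_\lambda$ be the total weight of the tableaux whose marks are all less than $m$.

\begin{thm}\label{thm:shifted}
Put $X_k=x_0+\dots+x_{k-1}$ and $G_k=(1-X_kt)^{-n}(1-X_ku)^{-n}$. Define $Q(a,b)$ by
\begin{equation}\label{eq:kernel}
\sum_{a,b\ge0}Q(a,b)t^au^b=\sum_{k=0}^{m-1}\frac{(t-u)(G_{k+1}-G_k)}{t+u-(X_k+X_{k+1})tu}.
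\end{equation}
Then, for every strict partition $\lambda$, with a zero appended if its length is odd,
\[
H^{n,m}_\lambda=\Pf\bigl(Q(\lambda_i,\lambda_j)\bigr)_{i,j}.
\]
In particular, setting $X_k=k$ gives the number of bounded shifted $n$-lecture hall tableaux of shape $\lambda$.
\end{thm}

This answers \cite[Problem~6.3]{CK}. The Pfaffian structure comes from Stembridge's method \cite{Stembridge}; what we add is the evaluation \eqref{eq:kernel}.

The paper is arranged as follows. Section~\ref{sec:walks} converts lecture hall counts into sums over walks. Section~\ref{sec:poles} shows that the poles of the weights of these walks can be placed at will. In Section~\ref{sec:subset} we encode subset sums, and in Section~\ref{sec:increasing} we pass to increasing sequences and prove Theorem~\ref{thm:main} and Proposition~\ref{prop:approx}. Theorem~\ref{thm:shifted} is proved in Section~\ref{sec:shifted}, and Section~\ref{sec:final} lists some open problems.

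\section{Lecture hall partitions and walks}\label{sec:walks}

In Sections~\ref{sec:walks}--\ref{sec:subset} all algorithms have an oracle that returns $e(s)$ for any sequence $s$ of positive integers, increasing or not. Since $e(s,k)=e(ks_1,\dots,ks_n)$ for $k\ge1$, the oracle also returns $e(s,k)$. Inputs are in binary, except for the exponents $R_j$ and the precision $\kappa$ below, which are in unary.

\begin{defn}
A real number depending on an input is \emph{accessible} if, given the input and $\kappa$, one can compute it with absolute error at most $2^{-\kappa}$ in polynomial time using the oracle.
\end{defn}

Multiplying by a rational number that is computable in polynomial time preserves accessibility.

Fix $s=(s_1,\dots,s_n)$ and integers $R_0,\dots,R_n\ge2$. Put $\Lambda=s_1\cdots s_n$ and $|R|=R_0+\dots+R_n$. For $k\in\NN$ define
\[
W(k)=\sum_y\ \prod_{j=0}^n\frac{(y_{j+1}-y_j)^{R_j-1}}{(R_j-1)!},
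\]
where the sum is over all $0=y_0\le y_1\le\dots\le y_n\le y_{n+1}=k$ with $s_jy_j\in\ZZ$ for $1\le j\le n$.

\begin{lem}\label{lem:W}
On $\NN$, the function $W$ is a polynomial of degree less than $|R|$. It can be computed in polynomial time using the oracle.
\end{lem}

\begin{proof}
For $K\ge1$, form a sequence $s^{(K)}$ of length $|R|-1$ by inserting $R_j-1$ copies of $K\Lambda$ after the first $j$ terms of $s$, for each $0\le j\le n$. The interval $[y_j,y_{j+1}]$ contains $K\Lambda(y_{j+1}-y_j)+1$ multiples of $1/(K\Lambda)$. Therefore
\[
e(s^{(K)},k)=\sum_y\ \prod_{j=0}^n\binom{K\Lambda(y_{j+1}-y_j)+R_j-1}{R_j-1}.
\]
This is a polynomial in $K$ of degree at most $d=|R|-n-1$, and its coefficient of $K^d$ is $\Lambda^dW(k)$. Taking the $d$th difference gives
\[
d!\,\Lambda^dW(k)=\sum_{i=0}^d(-1)^{d-i}\binom di e(s^{(i+1)},k).
\]
By Ehrhart's theorem the right side is a polynomial in $k\in\NN$ of degree less than $|R|$. We recover it from its values at $k=1,\dots,|R|$.
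\end{proof}

Thus $\sum_{k\ge0}W(k)t^k=h(t)/(1-t)^{|R|}$, where $h\in\QQ[t]$ can be computed in polynomial time using the oracle.

An \emph{odd $s$-walk} is a sequence $(u_0,\dots,u_n)$ of odd integers with $u_j\equiv u_{j-1}\pmod{2s_j}$ for $1\le j\le n$. Let
\[
Z(s,R)=\sum_u\ \prod_{j=0}^n u_j^{-R_j},
\]
summed over all odd $s$-walks. We will often use the bounds
\begin{equation}\label{eq:zeta}
\sum_{u\text{ odd}}u^{-2}=\frac{\pi^2}{4}<3,\qquad \sum_{v\in\ZZ+1/2}v^{-2}=\pi^2<10 .
\end{equation}
In particular $Z(s,R)$ converges absolutely.

\begin{prop}\label{prop:poisson}
We have $Z(s,R)=(\pi\ii/2)^{|R|}\,h(-1)/\Lambda$. In particular, $Z(s,R)$ is accessible when $|R|$ is even.
\end{prop}

\begin{proof}
For $v=(v_0,\dots,v_n)\in\RR^{n+1}$ write $y_j=v_0+\dots+v_{j-1}$. Let $\Gamma$ be the lattice defined by $s_jy_j\in\ZZ$ for $1\le j\le n$ and $y_{n+1}\in\ZZ$. Its covolume is $1/\Lambda$. Since
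\[
\sum_{j=0}^n m_jv_j=\sum_{j=1}^n(m_{j-1}-m_j)y_j+m_ny_{n+1},
\]
the dual lattice $\Gamma^*$ consists of the $m\in\ZZ^{n+1}$ with $m_j\equiv m_{j-1}\pmod{s_j}$ for all $j$.

For $\tau>0$, the function
\[
v\longmapsto\prod_{j=0}^n\frac{\max(v_j,0)^{R_j-1}e^{-\tau v_j}}{(R_j-1)!}
\]
is continuous and decays exponentially. Its Fourier transform at $m$ is $\prod_j(\tau+2\pi\ii m_j)^{-R_j}$, which is absolutely summable over $\ZZ^{n+1}$. Poisson summation over $\Gamma$ gives
\[
\frac{h(e^{-\tau})}{(1-e^{-\tau})^{|R|}}=\Lambda\sum_{m\in\Gamma^*}\prod_{j=0}^n(\tau+2\pi\ii m_j)^{-R_j}.
\]
Both sides are holomorphic on $\CC\setminus2\pi\ii\ZZ$, so the identity holds at $\tau=\pi\ii$. Now put $u_j=2m_j+1$.
\end{proof}

The largest terms of $Z(s,R)$ come from the constant walks $\pm(1,\dots,1)$, which carry no information about $s$. We remove them by forcing the two ends to differ. For even integers $R_1,\dots,R_{n-1}\ge2$, let
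\[
Z^*(s;R_1,\dots,R_{n-1})=\sum_{u_0=-1,\ u_n=1}\ \prod_{j=1}^{n-1}u_j^{-R_j},
\]
summed over the odd $s$-walks from $-1$ to $1$.

\begin{lem}\label{lem:ends}
The number $Z^*=Z^*(s;R_1,\dots,R_{n-1})$ is accessible.
\end{lem}

\begin{proof}
Write $Z_\rho=Z(s,(\rho,R_1,\dots,R_{n-1},\rho))$, which is accessible for every $\rho\ge2$. Let $\rho$ be even. Then
\[
Z_\rho-Z_{\rho+1}=\sum_u(u_0u_n)^{-\rho}\Bigl(1-\frac1{u_0u_n}\Bigr)\prod_{j=1}^{n-1}u_j^{-R_j}.
\]
The terms with $u_0u_n=1$ vanish. By the symmetry $u\mapsto-u$, those with $u_0u_n=-1$ add up to $4Z^*$. Every other term has absolute value at most $2\cdot3^{2-\rho}\prod_{j=0}^nu_j^{-2}$. By \eqref{eq:zeta},
\[
|Z_\rho-Z_{\rho+1}-4Z^*|\le2\cdot3^{n+3-\rho}.
\]
It suffices to take $\rho$ linear in $n+\kappa$.
\end{proof}

\section{Moving the poles}\label{sec:poles}

In $Z^*$ the weight of each position has its pole at the origin. In this section we use congruences to move each pole independently.

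Let $b=(b_1,\dots,b_N)$ be a sequence of positive integers, with $N\ge2$. A \emph{closed $b$-walk} is a sequence of integers $x_0,\dots,x_N$ with $x_0=x_N=0$ such that $b_j$ divides $x_j-x_{j-1}$ for all $j$. For $\gamma_1,\dots,\gamma_{N-1}\in\ZZ+\frac12$, define
\[
F(b,\gamma)=\sum_x\ \prod_{j=1}^{N-1}(x_j-\gamma_j)^{-2},
\]
summed over all closed $b$-walks. By \eqref{eq:zeta} we have $F(b,\gamma)\le10^N$.

\begin{lem}\label{lem:poles}
The number $F(b,\gamma)$ is accessible.
\end{lem}

\begin{proof}
Given $\kappa$, put $q=16N\cdot10^N2^\kappa$ and $p_j=1+3jq\,N!\,b_1\cdots b_N$ for $1\le j\le N$. Each $p_j$ is coprime to $3\,N!\,b_1\cdots b_N$. A prime dividing $p_i$ and $p_j$, with $i<j$, would divide $jp_i-ip_j=j-i$ and hence $N!$. So the $p_j$ are pairwise coprime. Set
\[
P=p_1\cdots p_N,\qquad s_j=\frac{3b_jP}{p_j}\quad(1\le j\le N).
\]
With $\gamma_0=0$, let $r_j=\flr{(\gamma_{j-1}-\gamma_j)p_j/b_j}$ for $1\le j<N$. Let $r_N$ be the least integer for which
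\[
B:=r_1s_1+\dots+r_Ns_N-1\ge2 .
\]
All these numbers have polynomially many digits. For an even integer $\sigma\ge2$, consider
\[
Z^*=Z^*\bigl((s_1,\dots,s_N,B);\,2,\dots,2,\sigma\bigr).
\]
An odd walk from $-1$ to $1$ has steps $2k_1s_1,\dots,2k_Ns_N,2k_{N+1}B$, where the integers $k_j$ are subject only to
\begin{equation}\label{eq:closing}
k_1s_1+\dots+k_Ns_N+k_{N+1}B=1.
\end{equation}

We first fix the last step. Reducing \eqref{eq:closing} modulo $3$ gives $k_{N+1}\equiv-1\pmod3$. Since $u_N=1-2k_{N+1}B$, either $k_{N+1}=-1$ and $u_N=2B+1$, or else
\[
|u_N|\ge4B-1\ge\tfrac75(2B+1).
\]
Let $Y$ be the sum of $\prod_{j=1}^{N-1}u_j^{-2}$ over the walks with $k_{N+1}=-1$. By \eqref{eq:zeta},
\begin{equation}\label{eq:Y}
0\le(2B+1)^\sigma Z^*-Y\le(5/7)^{\sigma-2}(2B+1)^2\,3^N .
\end{equation}

Next we identify $Y$. When $k_{N+1}=-1$, equation \eqref{eq:closing} reads $\sum_{j=1}^N(k_j-r_j)s_j=0$. The number $p_j$ is coprime to $s_j$ and divides $s_i$ for every other $i\le N$. Hence $k_j=r_j+p_jl_j$ with $l_j\in\ZZ$, and the equation becomes $\sum_jl_jb_j=0$. Thus $x_j=l_1b_1+\dots+l_jb_j$ defines a bijection from these walks to the closed $b$-walks. For $1\le j<N$ we have
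\[
\frac{u_j}{6P}=x_j+\sum_{i=1}^j\frac{r_ib_i}{p_i}-\frac1{6P}=x_j-\gamma_j+\eta_j,
\qquad |\eta_j|\le\sum_{i=1}^N\frac{b_i}{p_i}+\frac1{6P}\le\frac1q .
\]
As $|x_j-\gamma_j|\ge\frac12$, the ratio of $(6P)^{2N-2}\prod_{j=1}^{N-1}u_j^{-2}$ to $\prod_{j=1}^{N-1}(x_j-\gamma_j)^{-2}$ lies between $(1+2/q)^{-2N}$ and $(1-2/q)^{-2N}$. Therefore
\[
\bigl|(6P)^{2N-2}Y-F(b,\gamma)\bigr|\le\frac{8N}{q}\,10^N=2^{-\kappa-1}.
\]

Finally, a value of $\sigma$ polynomial in $\kappa$ and the input length makes the right side of \eqref{eq:Y} smaller than $2^{-\kappa-2}(6P)^{2-2N}$. Lemma~\ref{lem:ends} then gives $(6P)^{2N-2}(2B+1)^\sigma Z^*$ within $2^{-\kappa-2}$.
\end{proof}

We also need several poles at each position.

\begin{lem}\label{lem:several}
Let $b=(b_1,\dots,b_{n+1})$ be a sequence of positive integers, let $\gamma_1,\dots,\gamma_J\in\ZZ+\frac12$, and put $f(x)=\prod_{r=1}^J(x-\gamma_r)^2$. Then
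\[
G(b,f)=\sum_x\ \prod_{j=1}^n\frac1{f(x_j)},
\]
summed over all closed $b$-walks, is accessible.
\end{lem}

\begin{proof}
Let $D\ge4+4\max_r|\gamma_r|$ be an integer. Form $b'$, of length $N=nJ+1$, by inserting $J-1$ copies of $D$ after each of $b_1,\dots,b_n$. Let $\gamma'$ be the list $\gamma_1,\dots,\gamma_J$ repeated $n$ times.

The closed $b'$-walks whose inserted steps are all zero contribute exactly $G(b,f)$ to $F(b',\gamma')$. Every other walk has a position with $|x_j|\ge D/2$, and so $|x_j-\gamma'_j|\ge D/4$. The sum of $v^{-2}$ over $v\in\ZZ+\frac12$ with $|v|\ge D/4$ is at most $16/D$. Hence
\[
0\le F(b',\gamma')-G(b,f)\le16N\cdot10^N/D .
\]
Choose $D$ with polynomially many digits so that this is at most $2^{-\kappa-1}$, and apply Lemma~\ref{lem:poles}.
\end{proof}

\section{Encoding subset sums}\label{sec:subset}

For integers $w_1,\dots,w_n$, let $S(w)$ be the number of $h\in\{0,1\}^n$ with $\sum_jh_jw_j=0$. It is well known that computing $S(w)$ is $\sP$-hard. Indeed, take a bipartite graph with vertices $1,\dots,v$ and fewer than $\beta-1$ edges. Use one number $\beta^i+\beta^j$ for each edge $ij$, together with the number $-(\beta+\dots+\beta^v)$. Then $S(w)-1$ is the number of perfect matchings, which is $\sP$-hard to compute \cite{Valiant}.

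We will construct $b$ and $f$ so that $G(b,f)$ is dominated by walks that stay close to the two points $0$ and $M$. The choice between these points at time $j$ plays the role of $h_j$. A walk can drift onto a pole of $1/f$ only after a very long excursion. Using many distinct poles makes such an excursion cost far more than all later visits to poles can gain.

Set
\[
A=1+\sum_j|w_j|,\qquad J=4n,\qquad T=2^{n+12}n^2A(6J)^J+1,\qquad M=6JT^2 .
\]
Put $a_j=w_j+\dots+w_n$, so that $a_{n+1}=0$, and define
\[
b_j=M+a_j\quad(1\le j\le n+1),\qquad \gamma_r=\frac M2+\frac{(2r-J-1)T^2}{2}\quad(1\le r\le J).
\]
Since $T$ is odd and $J$ is even, each $\gamma_r$ lies in $\ZZ+\frac12$. The $\gamma_r$ are spaced $T^2$ apart, are symmetric about $M/2$, and satisfy $|\gamma_r-M/2|<M/12$. Let
\[
f(x)=\prod_{r=1}^J(x-\gamma_r)^2,\qquad \phi(x)=\frac{f(0)}{f(x)},\qquad C=M^2(6J)^{2J},\qquad \delta=\frac{A}{3T}.
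\]

\begin{lem}\label{lem:phi}
The function $\phi$ has the following properties.
\begin{enumerate}
\item $\sum_{x\in\ZZ}\phi(x)\le C$.
\item If $|2x/M-1|\ge1$, then $\phi(x)\le|2x/M-1|^{-2J}$.
\item If $|x|\le\delta M$ or $|x-M|\le\delta M$, then $(1+3\delta)^{-2J}\le\phi(x)\le(1-3\delta)^{-2J}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $y=x-M/2$. Pairing symmetric roots gives $f(x)=\prod_c(y^2-c^2)^2$, a product over $J/2$ numbers $c$ with $0<c<M/12$. In particular $f(0)=f(M)\le(M/2)^{2J}$.

(1): If $\gamma_r$ is a root nearest to $x$, then every other root is at distance at least $T^2/2$ from $x$. Hence
\[
\phi(x)\le(M/2)^2(6J)^{2J-2}(x-\gamma_r)^{-2}.
\]
Sum over $x$ and $r$, using \eqref{eq:zeta}.

(2): For $|y|\ge M/2$ we have $(y^2-c^2)/((M/2)^2-c^2)\ge(2y/M)^2$.

(3): Every root is at distance more than $M/3$ from both $0$ and $M$.
\end{proof}

\begin{prop}\label{prop:encode}
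We have $|f(0)^nG(b,f)-S(w)|<1/8$.
\end{prop}

\begin{proof}
The number $f(0)^nG(b,f)$ is the sum of the weights $\prod_{j=1}^n\phi(x_j)$ of all closed $b$-walks. Call a walk \emph{near} if $|x_j-M/2|\le TM$ for all $j$, and \emph{far} otherwise.

By Lemma~\ref{lem:phi}(2),
\[
\sum_{|x-M/2|>TM}\phi(x)\le2\int_{TM}^\infty\Bigl(\frac M{2y}\Bigr)^{2J}dy\le MT^{1-2J}\le CT^{1-2J}.
\]
Together with Lemma~\ref{lem:phi}(1), this shows that the far walks have total weight at most
\[
nC^nT^{1-2J}=n(6J)^{2Jn+2n}T^{1-4n}\le n\bigl((6J)^J/T\bigr)^{3n}<\tfrac1{100}.
\]

Now consider a near walk, and write $x_j-x_{j-1}=l_jb_j$. Since $b_j\ge M/2$, we have $|l_j|\le4T$. With $h_j=l_1+\dots+l_j$ we obtain
\[
x_j=h_jM+d_j,\qquad d_j=\sum_{i=1}^jl_ia_i,\qquad |d_j|\le8nTA=\delta M .
\]
As $\delta<1$, the condition $x_{n+1}=0$ forces $h_{n+1}=0$ and $d_{n+1}=0$. Summation by parts gives $d_{n+1}=\sum_{j=1}^nh_jw_j$. Thus a near walk is determined by the vector $h=(h_1,\dots,h_n)\in\ZZ^n$, and this vector satisfies $\sum_jh_jw_j=0$. Conversely, every $h\in\{0,1\}^n$ satisfying this equation comes from a near walk.

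So exactly $S(w)$ near walks have $h\in\{0,1\}^n$. Note that $2Jn\cdot3\delta=8n^2A/T\le2^{-n-9}$. By Lemma~\ref{lem:phi}(3), each of these walks has weight within $2^{-n-8}$ of $1$. Their total weight is therefore within $2^{-8}$ of $S(w)$.

It remains to bound the other near walks. If $h_j\notin\{0,1\}$, then Lemma~\ref{lem:phi}(2) gives $\phi(x_j)\le(|2h_j-1|-1)^{-2J}$. The sum of these bounds over $h_j\notin\{0,1\}$ is
\[
2\sum_{i\ge1}(2i)^{-2J}\le4^{1-J}.
\]
Including the bounds of Lemma~\ref{lem:phi}(3) for $h_j=0,1$, the sum over all $h_j\in\ZZ$ is at most $3$. Hence the near walks with $h\notin\{0,1\}^n$ have total weight at most $n\,4^{1-4n}3^{n-1}\le1/64$. The three errors add up to less than $1/8$.
\end{proof}

The numbers $b_j$, $\gamma_r$ and $f(0)^n$ can be computed in polynomial time from $w$. By Lemma~\ref{lem:several} we can compute $f(0)^nG(b,f)$ within $1/8$ using the oracle, and rounding gives $S(w)$. This proves the following.

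\begin{thm}\label{thm:arbitrary}
Computing $e(s)$ for arbitrary sequences $s$ of positive integers, given in binary, is $\sP$-hard.
\end{thm}

\section{Increasing sequences}\label{sec:increasing}

The sequences used so far are far from monotone. To make them increasing we interpolate along a family in which the relevant fractional parts stay constant. Fix $s=(s_1,\dots,s_n)$ and $\Lambda=s_1\cdots s_n$. Define polynomials in $K$ by
\[
\sigma_0=1,\qquad \sigma_j=s_j+K\Lambda\sigma_{j-1}\quad(1\le j\le n),
\]
and let $\sigma(K)=(\sigma_1,\dots,\sigma_n)$. Then $\sigma(0)=s$, and $\sigma(K)$ is strictly increasing for $K\ge1$.

\begin{lem}\label{lem:interpolate}
On $\NN$, the function $K\mapsto(\sigma_1\cdots\sigma_n)^n\,e(\sigma(K))$ is a polynomial of degree at most $n(n+1)^2/2$.
\end{lem}

\begin{proof}
Divide $[0,1]$ into \emph{pieces}: the multiples of $1/\Lambda$, and the open intervals between consecutive multiples. The pieces do not depend on $K$. Let $g_j(y)$ be the number of chains $y\le y_j\le\dots\le y_n\le1$ with $\sigma_iy_i\in\ZZ$ for all $i\ge j$, and let $g_{n+1}=1$. Then $e(\sigma(K))=g_1(0)$.

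We claim that for each $j$ and each piece $I$ there is a polynomial $\Phi_{j,I}\in\QQ[y,K]$, of degree at most $n+1-j$ in $y$, such that
\[
(\sigma_j\cdots\sigma_n)^n\,g_j(y)=\Phi_{j,I}(y,K)
\]
for all $K\in\NN$ and all $y\in I$ with $\sigma_{j-1}y\in\ZZ$.

This is trivial for $j=n+1$. Assume it for $j+1$, and let $y\in I$ with $\sigma_{j-1}y\in\ZZ$. We have
\[
g_j(y)=\sum_{x\in\ZZ,\ y\le x/\sigma_j\le1}g_{j+1}(x/\sigma_j).
\]
Split this sum according to the piece $I'$ containing $x/\sigma_j$. After multiplication by $(\sigma_j\cdots\sigma_n)^n$, the summand is $\sigma_j^n\Phi_{j+1,I'}(x/\sigma_j,K)$. This is a polynomial in $x$ and $K$, of degree at most $n-j$ in $x$.

We now examine the ranges of summation. The difference $\sigma_j-s_j=K\Lambda\sigma_{j-1}$ becomes an integer when multiplied by $y$, or by any multiple $\beta$ of $1/\Lambda$. Hence
\[
\lceil\sigma_jy\rceil=(\sigma_j-s_j)y+\lceil s_jy\rceil,\qquad
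\lceil\sigma_j\beta\rceil=(\sigma_j-s_j)\beta+\lceil s_j\beta\rceil,
\]
and likewise for floors. Also $\lceil s_jy\rceil$ is constant on $I$, because $s_j$ divides $\Lambda$.

A piece $I'=\{\beta\}$ with $\beta\ge y$ contributes the single term $x=\sigma_j\beta$ if $s_j\beta\in\ZZ$, and nothing otherwise. An open piece $I'=(\beta,\beta')$ with $\beta\ge y$ contributes the range $\lfloor\sigma_j\beta\rfloor<x<\lceil\sigma_j\beta'\rceil$. If $I=(\beta,\beta')$ is open, then $I$ itself contributes the range $\lceil\sigma_jy\rceil\le x<\lceil\sigma_j\beta'\rceil$. In every range the first and last values of $x$ are polynomials in $y$ and $K$, of degree at most one in $y$, and the last value is at least the first minus one. The formulas for sums of powers now prove the claim for $j$.

Taking $j=1$ and $y=0$ shows that our function is a polynomial. It is at most $\prod_j(\sigma_j+1)^{n+1}$, and $\sigma_j$ has degree $j$ in $K$. This gives the degree bound.
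\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All four functions are clearly in $\sP$.

(1): For $1\le K\le1+n(n+1)^2/2$, the sequence $\sigma(K)$ is strictly increasing and has polynomial binary length. By Lemma~\ref{lem:interpolate}, the values $e(\sigma(K))$ determine $e(\sigma(0))=e(s)$ by interpolation. Thus (1) follows from Theorem~\ref{thm:arbitrary}. For the remaining parts let $s$ be strictly increasing.

(2): The substitution $L_i=s_i-\lambda_i$ shows that $e(s)$ counts the integer sequences with $1\ge L_1/s_1\ge\dots\ge L_n/s_n\ge0$. Classify them by the number $j$ of ratios equal to $1$. This writes $e(s)$ as the sum of the numbers in (2) for the sequences $(s_{j+1},\dots,s_n)$, $0\le j\le n$, where the empty sequence contributes $1$.

(3): Put $\Sigma=s_1+\dots+s_n$, $s_{n+1}=s_n\Sigma+1$ and $N=s_{n+1}+\Sigma$. An $s$-lecture hall partition $\lambda$ extends to an $(s_1,\dots,s_{n+1})$-lecture hall partition with sum $N$ if and only if
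\[
\frac{\lambda_n}{s_n}\le1+\frac{\Sigma-\lambda_1-\dots-\lambda_n}{s_{n+1}},
\]
and the extension is then unique. If $\lambda_n\le s_n$, then $\lambda_i\le s_i$ for all $i$, and the inequality holds. If $\lambda_n>s_n$, it fails because $1/s_n>\Sigma/s_{n+1}$. So there are exactly $e(s)$ such partitions of $N$.

(4): By \eqref{eq:SS}, the coefficient of $t$ in $E_s(t)$ is $e(s)-n-1$.
\end{proof}

The next proof uses the rounding technique familiar from approximate counting of knapsack solutions \cite{GKMSVV}.

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
We may assume that $\varepsilon\le1$ is rational. For $0\le x\le s_j$, let $c_j(x)$ count the $(s_1,\dots,s_j)$-lecture hall partitions with $\lambda_j\le x$. With $s_0=1$ and $c_0=1$, we have
\[
c_j(x)=\sum_{z=0}^xc_{j-1}\bigl(\flr{s_{j-1}z/s_j}\bigr),\qquad e(s)=c_n(s_n).
\]
Put $\theta=1+\varepsilon/(2n)$ and $\hat c_0=1$. Define $\hat c_j$ by the same recurrence, rounding each result down to a power of $\theta$. By induction $\hat c_j$ is nondecreasing and $1\le\hat c_j\le c_j\le\theta^j\hat c_j$. So $\hat c_j$ has at most $1+\log_\theta\prod_i(s_i+1)$ steps. Given the steps of $\hat c_{j-1}$, the sum in the recurrence can be evaluated at any $x$ in polynomial time. Hence the steps of $\hat c_j$ can be found by binary search. Finally, $\theta^n\le1+\varepsilon$.
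\end{proof}

\section{Shifted shapes}\label{sec:shifted}

In this section $n$ and $m$ are as in Theorem~\ref{thm:shifted}. A \emph{row} of length $a$ is a sequence of integers with
\[
\frac{L_0}{n}\ge\frac{L_1}{n+1}\ge\dots\ge\frac{L_{a-1}}{n+a-1}\ge0,
\]
with marks and weight defined as for tableaux. We use the following result of Corteel and Kim \cite[Proposition~2.4]{CK}: for every $n\ge1$, the rows of length $a$ with all marks less than $k$ have total weight $\binom{n+a-1}{a}X_k^a$.

Let $C_v(a)$ be the total weight of the rows of length $a$ with $L_0<v$, and set $C_v(0)=1$.

\begin{lem}\label{lem:row}
If $v=kn+r$ with $0\le r\le n$, then
\[
\sum_{a\ge0}C_v(a)t^a=(1-X_kt)^{-n}\rho_k(t)^r,\qquad\text{where }\rho_k(t)=\frac{1-X_kt}{1-X_{k+1}t}.
\]
\end{lem}

\begin{proof}
The entries with mark $k$ form an initial segment of the row, of some length $j\ge0$. For integers $0\le y<h$ and $z\ge0$, the inequality $y/h\ge z/(h+1)$ is equivalent to $y\ge z$. So the remainders $L_c-k(n+c)$ in this segment form an arbitrary weakly decreasing sequence in $\{0,\dots,r-1\}$. The remaining entries form an arbitrary row with $n$ replaced by $n+j$ and with marks less than $k$. The generating function is therefore
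\[
\sum_{j\ge0}\binom{r+j-1}{j}(x_kt)^j(1-X_kt)^{-n-j}=(1-X_kt)^{-n}\Bigl(1-\frac{x_kt}{1-X_kt}\Bigr)^{-r},
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shifted}]
We use a part of the lecture hall graph of \cite{CK}. For $c\ge0$, column $c$ has a vertex at each height $v/(n+c)<m$ with $v\in\NN$. For $c\ge1$, consecutive vertices of column $c$ are joined by downward edges of weight $1$. From the vertex at height $y$ in column $c$, an edge of weight $x_{\flr y}$ leads to the highest vertex of height at most $y$ in column $c+1$. This graph is planar.

Record the heights at which a path leaves the columns $0,\dots,a-1$. This identifies the paths from column $0$ to the bottom of column $a$ with the rows of length $a$ whose marks are less than $m$. Consider the paths of rows $i$ and $i+1$ of a filling of the shifted diagram. For $1\le c\le\lambda_{i+1}$, the first path lies strictly above the second in column $c$ if and only if
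\[
\frac{L(i,i+c)}{n+c}>\frac{L(i+1,i+c)}{n+c-1}.
\]
Hence $H^{n,m}_\lambda$ is the total weight of the families of non-intersecting paths that start anywhere in column $0$ and end at the bottoms of the columns $\lambda_1,\dots,\lambda_\ell$.

The possible starting points and the end points lie in compatible order on the boundary of the graph. Stembridge's theorem \cite[Theorem~3.1]{Stembridge} expresses such a sum as the Pfaffian of the corresponding sums for pairs of paths. When $\ell$ is odd, the matrix is bordered by the sums for single paths. It therefore suffices to show that
\[
H^{n,m}_{(a,b)}=Q(a,b)\quad(a>b\ge1),\qquad H^{n,m}_{(a)}=Q(a,0)\quad(a\ge1).
\]

Let $B_v(a)=C_{v+1}(a)-C_v(a)$. The Lindstr\"om--Gessel--Viennot lemma \cite{GV} gives
\begin{align*}
H^{n,m}_{(a,b)}&=\sum_{0\le v'<v<nm}\bigl(B_v(a)B_{v'}(b)-B_v(b)B_{v'}(a)\bigr)\\
&=\sum_{v=0}^{nm-1}\bigl(C_{v+1}(a)C_v(b)-C_v(a)C_{v+1}(b)\bigr).
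\end{align*}
For $b=0$ the last sum telescopes to $C_{nm}(a)=H^{n,m}_{(a)}$. So it remains to compute the generating function of this sum over all $a,b\ge0$. By Lemma~\ref{lem:row}, the terms with $kn\le v<(k+1)n$ contribute
\[
G_k\,\bigl(\rho_k(t)-\rho_k(u)\bigr)\sum_{r=0}^{n-1}\bigl(\rho_k(t)\rho_k(u)\bigr)^r
=\frac{\rho_k(t)-\rho_k(u)}{\rho_k(t)\rho_k(u)-1}\,(G_{k+1}-G_k).
\]
Multiply the numerator and denominator of the fraction by $(1-X_{k+1}t)(1-X_{k+1}u)$. They become $x_k(t-u)$ and $x_k\bigl(t+u-(X_k+X_{k+1})tu\bigr)$, respectively. Summing over $k$ gives \eqref{eq:kernel}.
\end{proof}

For example, take $n=m=2$ and $x_0=x_1=1$. Then $Q(2,1)=14$, which is the number of triples of nonnegative integers with $2>a/2\ge b/3>c/2$.

\section{Final remarks}\label{sec:final}

The results above concern exact enumeration only. They do not settle the conjecture of Hibi, Olsen and Tsuchiya \cite{HOT} that every lecture hall simplex has a unimodular triangulation. Nor do they bear on Rains' positivity conjecture for Koornwinder moments, where lecture hall tableaux also appear \cite{CKKLLS}.

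The increasing sequences of Section~\ref{sec:increasing} grow very quickly, whereas the sequences in \cite{CK} increase by $1$ at each step. It is natural to ask what happens in between.

\begin{problem}
Determine the complexity of computing $e(s)$ when $s_1$ is given in binary and the differences $s_{i+1}-s_i$ are bounded by a constant.
\end{problem}

The $\ell$-sequences of \cite{BE2} satisfy $s_0=0$, $s_1=1$ and $s_{i+1}=\ell s_i-s_{i-1}$. Their lecture hall partitions have a product generating function. For $\ell\ge3$ their terms grow exponentially, so plain dynamic programming is too slow for the bounded count.

\begin{problem}
For fixed $\ell\ge3$, can $e(s_1,\dots,s_n)$ be computed in time polynomial in $n$?
\end{problem}

Theorem~\ref{thm:shifted} keeps track of the marks of a tableau, but not of its entries.

\begin{problem}
Find a refinement of Theorem~\ref{thm:shifted} that also records the sum of the entries.
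\end{problem}

\end{document}
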